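\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Sharp validity conditions for the adiabatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how slowly a twice continuously differentiable Hamiltonian must be varied, in the worst case, for the adiabatic approximation to hold. For the ground state we prove that the error after a run of duration $T$ is at most $10A/(Tg^2)$, where $g$ is the minimum gap and $A$ is the total variation of the first derivative of the Hamiltonian. So a time of order $g^{-2}$ is enough. The best earlier bounds were $g^{-5/2}$ for this class and $g^{-2}\ln(1/g)$ for analytic paths. For the $n$th level we prove that the worst-case time needed for an error $\epsilon$ is of order $g^{-2}[\epsilon^{-1}+\ln\min(n,1/g)]$, with matching lower bounds given by linear interpolations. Thus the logarithm is absent at the bottom of the spectrum and unavoidable in its interior.
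\end{abstract}

\maketitle

\section{Introduction}

The adiabatic theorem goes back to Born and Fock \cite{born}. Kato \cite{kato} gave it its modern form, and Berry \cite{berry} explained the geometry of the phase that comes with it. The theorem says that a system prepared in an eigenstate follows that eigenstate if the Hamiltonian changes over a long enough time $T$. The textbook meaning of ``long enough'' is that $T$ should be large compared with $g^{-2}$, where $g$ is the smallest gap met along the way.

This rule became important when adiabatic evolution was proposed as a method of quantum computation \cite{farhi}, since $T$ is then the cost of an algorithm. Soon afterwards the textbook condition was shown to be insufficient \cite{marz,tong}, and the role of resonances was widely discussed \cite{amin,comp}. Frasca \cite{frasca}, building on Refs.~\cite{most,fra1}, argued that the adiabatic approximation is the first term of a perturbation series and that its failures come from secular terms at higher orders. He obtained corrected conditions for some two-level models by computing these terms. That procedure has to be repeated for every model, and it does not bound the error.

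Rigorous general bounds exist, but they have not reached the inverse square of the gap. Jansen, Ruskai and Seiler \cite{jrs} obtained $T=O(g^{-3})$ for twice continuously differentiable paths. For Gevrey paths that are switched on and off smoothly, Elgart and Hagedorn \cite{eh} and An \cite{an} obtained $g^{-2}$ times a power of $\ln(1/g)$. The scaling $g^{-2}$ is known when the gap is small only on a short interval \cite{guo,han}, and for a randomized procedure that replaces the Schr\"odinger evolution \cite{cxs}. The closest work to ours is by Cunningham \cite{cunn}. For the ground state he proved $O(g^{-5/2})$ for twice continuously differentiable paths and $O(g^{-2}\ln(1/g))$ for analytic ones. He left two questions open: whether the logarithm is necessary, which he considered plausible, and whether a similar bound holds for other eigenspaces.

In this paper we answer both questions, and we obtain a single validity condition that controls the secular terms of all models. For the ground state there is no logarithm: two derivatives suffice for an error $O(1/(Tg^2))$. For the $n$th level, the worst-case time needed to keep the transition amplitude below $\epsilon$ is, up to absolute constants,
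\begin{equation}
\label{eq:main}
   \frac{1}{g^2}\left[\frac{1}{\epsilon}+\ln\min\left(n,\frac1g\right)\right].
\end{equation}
The main new ingredient is an operator inequality. Since the Hamiltonian never falls below its ground energy, their difference cannot change quickly on low-lying states, except during a small part of the evolution.

In Sec.~\ref{sec1} we fix the setting and explain where the known conditions fall short. In Sec.~\ref{sec2} we estimate the remainder of the adiabatic series and prove the upper bounds. In Sec.~\ref{sec3} we give examples that prove the matching lower bounds, and we apply the new condition to familiar models. Sec.~\ref{sec4} contains our conclusions.

\section{\label{sec1}Shortcomings of the known validity conditions}

We set $\hbar=1$ and $s=t/T$, and a prime denotes $d/ds$. Throughout, $H(s)$, $0\le s\le 1$, is a path of bounded self-adjoint operators on a Hilbert space, twice continuously differentiable in norm. The evolution operator solves
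\begin{equation}
   iU'(s)=TH(s)U(s),\qquad U(0)=1.
\end{equation}
The letters $C$ and $c$ denote positive absolute constants. In particular, they depend neither on $\|H\|$ nor on the dimension. For a spectral projection $P(s)$ of $H(s)$ we write $Q=1-P$ and define the adiabatic error
\begin{equation}
\label{eq:delta}
   \delta(s)=\|U(s)P(0)U(s)^\dagger-P(s)\|.
\end{equation}
For a simple eigenvalue, $\delta^2$ is the transition probability. We will also use
\begin{equation}
\label{eq:A}
   v=\max_s\|H'(s)\|,\qquad A=\|H'(0)\|+\|H'(1)\|+\int_0^1\|H''\|\,ds .
\end{equation}
Here $A$ is the total variation of $H'$, counting its jumps from and to zero at the two ends. Hence $2v\le A$.

The textbook condition is $T\gg v/g^2$. It cannot be sufficient, because a weak resonant drive satisfies it and yet empties the initial state. The standard rigorous replacement \cite{jrs}, for an eigenvalue with gap $g(s)$, is
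\begin{equation}
\label{eq:jrs}
   \delta(1)\le\frac1T\left[\frac{\|H'(0)\|}{g(0)^2}+\frac{\|H'(1)\|}{g(1)^2}
   +\int_0^1\left(\frac{\|H''\|}{g^2}+7\frac{\|H'\|^2}{g^3}\right)ds\right].
\end{equation}
The last term is responsible for the time $g^{-3}$. For the ground state and constant $g$, Ref.~\cite{cunn} reduces it to a multiple of $v\sqrt A/(Tg^{5/2})$.

Going to higher orders helps only in part. For an analytic path with $v$ of order one, the usual estimate of the remainder at order $N$ is $N!\,(C/Tg^2)^N/g$. The extra factor $1/g$ arises because the remainder is allowed to accumulate at its largest possible rate for the whole evolution, as a secular term does. The best choice of $N$ leaves $g^{-1}e^{-cTg^2}$, and this is the origin of the logarithm. Moreover, each new order uses one more derivative of $H$. In the next section we deal with both difficulties.

\section{\label{sec2}Validity conditions and perturbation theory}

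\subsection{The ground state}

Suppose that the bottom $E(s)$ of the spectrum is an eigenvalue, of any multiplicity, with projection $P(s)$. Let $g(s)>0$ be any Lipschitz function such that the rest of the spectrum lies in $[E(s)+g(s),\infty)$. Then $P$ and $E$ are twice continuously differentiable. Given a unit vector $\psi(0)\in\Ran P(0)$, let $\psi(s)$ solve Kato's equation $\psi'=[P',P]\psi$. It satisfies \cite{kato}
\begin{equation}
   P\psi=\psi,\qquad \psi'=P'\psi,\qquad P\psi'=0,
\end{equation}
so it is the instantaneous ground state with its geometric phase included. We define
\begin{equation}
\label{eq:Ag}
   A[g]=\frac{\|H'(0)\|}{g(0)^2}+\frac{\|H'(1)\|}{g(1)^2}
   +\int_0^1\left(\frac{\|H''\|}{g^2}+2\frac{\|H'\|\,|g'|}{g^3}\right)ds .
\end{equation}

\begin{theorem}
\label{th:ground}
For every $T>0$ and every $s\in[0,1]$,
\begin{equation}
\label{eq:ground}
   \left\|U(s)\psi(0)-e^{-iT\int_0^sE(r)\,dr}\psi(s)\right\|\le\frac{10\,A[g]}{T}.
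\end{equation}
In particular, if $g$ is a constant lower bound on the gap, the error is at most $10A/(Tg^2)$.
\end{theorem}

The exact gap satisfies $|g'|\le2\|H'\|$, so this choice of $g$ gives back Eq.~(\ref{eq:jrs}) up to a constant factor. The gain is that $g$ may be any lower bound, and a constant one removes the cubic term.

We begin the proof by setting
\begin{equation}
   K=H-E\ge0,\qquad w=\|H''\|-E'',
\end{equation}
so that $K''\le w$. Differentiating $KP=0$ gives $K'P+KP'=0$. Therefore $PK'P=0$, which implies $|E'|\le\|H'\|$ and $\|K'\|\le2\|H'\|$. We differentiate once more, multiply on the left by $P$, and use $PK'=-P'K$. This gives $PK''P=2P'KP'$. Hence $w\ge0$ and
\begin{equation}
\label{eq:curv}
   0\le P'KP'\le \frac w2 .
\end{equation}
Integrating $-E''/g^2$ by parts and using $|E'|\le\|H'\|$, we also get
\begin{equation}
\label{eq:budget}
   \int_0^1\frac{w}{g^2}\,ds\le A[g].
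\end{equation}
The use of $E''$ to control the motion of the ground state is due to Chiang, Xu and Somma \cite{cxs}, and the degenerate case is Lemma 11 of Ref.~\cite{cunn}. Equation (\ref{eq:curv}) concerns only the matrix elements of $H'$ between ground and excited states. The next lemma shows that $w$ also controls the matrix elements among the excited states. It is in the spirit of Glaeser's inequality \cite{glaeser}, which bounds the slope of a nonnegative function by its value and its second derivative.

\begin{lemma}
\label{lem:ric}
There is a continuous function $y(s)\ge0$ such that
\begin{equation}
\label{eq:rel}
   -y\,(K+g)\le K'\le y\,(K+g),\qquad \int_0^1\frac{y^2}{g}\,ds\le4A[g].
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $\phi$ that does not depend on $s$, and put
\begin{equation}
   k(s)=\langle\phi|K(s)|\phi\rangle\ge0,\qquad z=\frac{k'}{g\,(k+g)} .
\end{equation}
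Then $|z|\le2\|H'\|/g^2$ and, almost everywhere,
\begin{equation}
   z'=\frac{k''}{g\,(k+g)}-gz^2-zg'\left(\frac1g+\frac1{k+g}\right).
\end{equation}
Since $k''\le w$ and $w\ge0$, wherever $z\ge0$ we have
\begin{equation}
   z'\le F_+-gz^2,\qquad F_\pm=\frac{w}{g^2}+\frac{4\|H'\|}{g^3}\max(\mp g',0).
\end{equation}
Let $Z_+$ solve the Riccati equation
\begin{equation}
\label{eq:ric}
   Z_+'=F_+-gZ_+^2,\qquad Z_+(0)=\frac{2\|H'(0)\|}{g(0)^2}.
\end{equation}
Because $F_+\ge0$, the solution stays between $0$ and $Z_+(0)+\int_0^1F_+\,ds$, so it exists on all of $[0,1]$. We have $z(0)\le Z_+(0)$. On any interval where $z>Z_+$ we have $(z-Z_+)'\le-g(z^2-Z_+^2)\le0$, so $z-Z_+$ cannot become positive. Thus $z\le Z_+$ everywhere, and $Z_+$ does not depend on $\phi$. Integrating Eq.~(\ref{eq:ric}) and using $Z_+(1)\ge0$ gives
\begin{equation}
   \int_0^1gZ_+^2\,ds\le\frac{2\|H'(0)\|}{g(0)^2}+\int_0^1F_+\,ds .
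\end{equation}
The reflection $s\to1-s$ changes the signs of $z$ and $g'$ and preserves $w$. The same argument therefore gives a function $Z_-\ge0$, independent of $\phi$, with $-z\le Z_-$ and
\begin{equation}
   \int_0^1gZ_-^2\,ds\le\frac{2\|H'(1)\|}{g(1)^2}+\int_0^1F_-\,ds .
\end{equation}
Take $y=g\max(Z_+,Z_-)$. Then $|k'|\le y(k+g)$ for every $\phi$, which is the operator inequality. In the sum of the last two bounds, the terms containing $w$ give at most $2A[g]$ by Eq.~(\ref{eq:budget}). The other terms give at most $2A[g]$ by Eq.~(\ref{eq:Ag}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ground}]
We start with the usual integration by parts \cite{kato,jrs}. Let $R$ be the inverse of $K$ on $\Ran Q$, extended by zero on $\Ran P$. Thus $0\le R\le1/g$. Put
\begin{equation}
   \chi=R\psi'=-R^2H'\psi,\qquad \widetilde U(s)=e^{iT\int_0^sE(r)\,dr}U(s).
\end{equation}
Since $K\psi=0$ and $K\chi=\psi'$,
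\begin{equation}
   \frac{d}{ds}\left[\widetilde U^\dagger\left(\psi+\frac iT\chi\right)\right]=\frac iT\,\widetilde U^\dagger\chi' .
\end{equation}
Using $\|\chi\|\le\|H'\|/g^2$, we obtain
\begin{equation}
\label{eq:ibp}
   \|\widetilde U(1)\psi(0)-\psi(1)\|\le\frac1T\left[\frac{\|H'(0)\|}{g(0)^2}+\frac{\|H'(1)\|}{g(1)^2}+\int_0^1\|\chi'\|\,ds\right].
\end{equation}

Next we compute $\chi'$. From $P\chi=0$ we get $P\chi'=-P'RP'\psi$. From $K\chi=\psi'$ we get $Q\chi'=R\psi''-RK'\chi$. Differentiating $K\psi=0$ twice gives $R\psi''=-R^2H''\psi-2R^2K'\psi'$. Altogether,
\begin{equation}
\label{eq:chi}
   \chi'=-R^2H''\psi-P'RP'\psi-2R^2K'\psi'-RK'R\psi' .
\end{equation}
The first term has norm at most $\|H''\|/g^2$. Since $R\le K/g^2$, Eq.~(\ref{eq:curv}) bounds the second by $w/(2g^2)$. For the last two, set $\Xi=R^{1/2}K'R^{1/2}$ and write
\begin{equation}
   R^2K'\psi'=R^{3/2}\,\Xi\,K^{1/2}\psi',\qquad RK'R\psi'=R^{1/2}\,\Xi\,R\,K^{1/2}\psi' .
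\end{equation}
Equation (\ref{eq:curv}) gives $\|K^{1/2}\psi'\|^2\le w/2$. Lemma \ref{lem:ric} gives $\|\Xi\|\le2y$, because $R^{1/2}(K+g)R^{1/2}\le2$. Therefore
\begin{equation}
   \|\chi'\|\le\frac{\|H''\|}{g^2}+\frac{w}{2g^2}+6\,\frac{y}{\sqrt g}\,\sqrt{\frac{w}{2g^2}} .
\end{equation}
By the Cauchy--Schwarz inequality and Eqs.~(\ref{eq:budget}) and (\ref{eq:rel}), the last term integrates to at most $6\sqrt2\,A[g]$. So the bracket in Eq.~(\ref{eq:ibp}) is at most $(1+\frac12+6\sqrt2)A[g]\le10A[g]$. This proves Eq.~(\ref{eq:ground}) at $s=1$.

For $s<1$ we apply the same argument on $[0,s]$. The quantity (\ref{eq:Ag}) does not increase when the interval is shortened, because its integrand bounds the norm of the derivative of $H'/g^2$.
\end{proof}

In terms of the physical time the parameter $T$ drops out. For constant $g$, the error at time $t$ is at most $10\,{\cal V}(t)$, and the validity condition is
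\begin{equation}
\label{eq:cond}
   {\cal V}(t)=\frac{1}{g^2}\left[\|\dot H(0)\|+\|\dot H(t)\|+\int_0^t\|\ddot H(t_1)\|\,dt_1\right]\ll1 .
\end{equation}
This is the textbook condition with the maximum of $\dot H$ replaced by its total variation. It makes no assumption about resonances or about the number of time scales in $H$.

\subsection{Excited states}

Now suppose that the spectrum of $H(s)$ consists of a lower and an upper part, separated by an interval of length at least a constant $g>0$. Let $P(s)$ be the projection onto the lower part. We assume that it is continuous in $s$, and we call its rank $n\le\infty$. No assumption is made on the spectrum within either part. An isolated level or band is described by the difference of two such projections.

\begin{theorem}
\label{th:band}
For every $T>0$ and every $s\in[0,1]$,
\begin{equation}
\label{eq:band}
   \delta(s)\le\frac{CA}{Tg^2}\left[1+\min\left(n,\frac vg\right)e^{-cTg^2/v}\right].
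\end{equation}
\end{theorem}

We may assume $v>0$. The proof has three steps. We first carry Lemma \ref{lem:ric} over to the present setting. We then estimate the adiabatic series of the tangent line to the path at each point, which needs only one derivative of $H$ at every order. Finally we let the point of tangency move, which needs one more.

Fix $s$. Let $\mu$ be the midpoint of the gap of $H=H(s)$, let $\Gamma\ge g$ be its width, and put
\begin{equation}
   M=|H-\mu|\ge\frac\Gamma2,\qquad \|X\|_M=\|M^{-1/2}XM^{-1/2}\|\le\frac{2\|X\|}{g}.
\end{equation}

\begin{lemma}
\label{lem:beta}
There is a continuous function $\beta(s)\le2v/g$ such that, for each $s$, one has $\|H'-\nu\|_M\le\beta$ for some real number $\nu$, and
\begin{equation}
\label{eq:beta}
   \int_0^1\beta^2\,ds\le484\,\frac Ag\,\min\left(n,\frac vg\right).
\end{equation}
\end{lemma}

\begin{proof}
The choice $\nu=0$, $\beta=2v/g$ is always allowed, and it gives $\int_0^1\beta^2ds\le2Av/g^2$. This settles the case $n=\infty$.

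For finite $n$, consider $n$ noninteracting fermions with one-particle Hamiltonian $H$. Their ground state $\Phi$ is the Slater determinant that fills $\Ran P$, and its gap is $\Gamma$. The derivatives of their Hamiltonian have norms at most $n\|H'\|$ and $n\|H''\|$. Let $\widehat K$ be this Hamiltonian minus its ground energy. Lemma \ref{lem:ric} gives
\begin{equation}
\label{eq:fermi}
   \pm\widehat K'\le y\,(\widehat K+g),\qquad\int_0^1y^2\,ds\le\frac{4nA}{g}.
\end{equation}
Take unit vectors $a\in\Ran Q$ and $b\in\Ran P$, and let $\Phi_{ab}$ be the state obtained from $\Phi$ by moving one particle from $b$ to $a$. Write $M_a=\langle a|M|a\rangle$ and $V_a=\langle a|H'|a\rangle$, and likewise for $b$. Then
\begin{equation}
   \langle\Phi_{ab}|\widehat K|\Phi_{ab}\rangle=M_a+M_b,\quad
   \langle\Phi_{ab}|\widehat K'|\Phi_{ab}\rangle=V_a-V_b,\quad
   \langle\Phi_{ab}|\widehat K'|\Phi\rangle=\langle a|H'|b\rangle .
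\end{equation}
Since $M_a,M_b\ge g/2$, Eq.~(\ref{eq:fermi}) implies
\begin{align}
   |V_a-V_b|&\le y\,(M_a+M_b+g)\le2y\,(M_a+M_b),\label{eq:diag}\\
   |\langle a|H'|b\rangle|&\le y\sqrt{g\,(M_a+M_b+g)}\le y\sqrt{8M_aM_b}.\label{eq:offd}
\end{align}
Let $b_0$ be an eigenvector for the highest eigenvalue in $\Ran P$, so that $M_{b_0}=\Gamma/2$, and choose $\nu=V_{b_0}$. Equation (\ref{eq:diag}) with $b=b_0$ gives $|V_a-\nu|\le4yM_a$. For general $b$ it then gives $|V_b-\nu|\le2yM_b+6yM_a$. The infimum of $M_a$ is $\Gamma/2\le M_b$, so $|V_b-\nu|\le8yM_b$.

Thus the two diagonal blocks of $M^{-1/2}(H'-\nu)M^{-1/2}$ have norm at most $8y$. By Eq.~(\ref{eq:offd}), its off-diagonal part has norm at most $\sqrt8\,y$. So we can take $\beta=\min(11y,2v/g)$.
\end{proof}

We turn to the second step, still at fixed $s$. Let $X$ be a bounded operator, not necessarily self-adjoint, with $\|X\|_M<1/2$. For real $u$ define
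\begin{equation}
   G_X(u)=(H+X-\mu-iu)^{-1},\qquad P_X=P-\frac1{2\pi}\int_{-\infty}^{\infty}[G_X(u)-G_0(u)]\,du .
\end{equation}
To see that the inverse exists, put $M_u=(M^2+u^2)^{1/2}$. The operator $M_u^{-1/2}(H+X-\mu-iu)M_u^{-1/2}$ is a unitary plus an operator of norm less than $1/2$. Hence
\begin{equation}
\label{eq:G}
   \|M_u^{1/2}G_XM_u^{1/2}\|\le2,\qquad\frac1{2\pi}\int_{-\infty}^\infty\|G_X\|^2\,du\le\frac4g .
\end{equation}
The identity $G_X-G_0=-G_0XG_0+G_0XG_XXG_0$ now shows that $G_X-G_0=G_0M^{1/2}Y_uM^{1/2}G_0$ with $\|Y_u\|\le1$. Also $\int\|M^{1/2}G_0\phi\|^2du=\pi\|\phi\|^2$ by the spectral theorem, and the same holds for $G_0^\dagger$. The Cauchy--Schwarz inequality gives $\|P_X-P\|\le1/2$, and so
\begin{equation}
\label{eq:PX}
   \|P_X-\tfrac12\|\le1 .
\end{equation}
The function $P_X$ is holomorphic in $X$. For self-adjoint $X$ the principal value of $(2\pi)^{-1}\int G_X\,du$ is $\frac12\operatorname{sgn}(H+X-\mu)$, so $P_X$ is then the projection onto the spectrum of $H+X$ below $\mu$.

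For a function $B(X,V)$ of two operators, let $\partial B$ denote the derivative of $B(X+\zeta V,V)$ at $\zeta=0$. We define holomorphic functions of $(X,V)$ by $B_0=P_X$ and
\begin{equation}
\label{eq:rec}
   B_j=\frac{i}{2\pi}\int_{-\infty}^\infty G_X\,[P_X,\partial B_{j-1}]\,G_X\,du+S_j-P_XS_j-S_jP_X,
   \qquad S_j=\sum_{m=1}^{j-1}B_mB_{j-m}.
\end{equation}
This is Nenciu's recursion \cite{nenciu} for the straight line through $H+X$ with direction $V$. For self-adjoint $X$ and $V$ it solves
\begin{equation}
\label{eq:hier}
   i\,\partial B_{j-1}=[H+X,B_j],\qquad B_j=\sum_{m=0}^jB_mB_{j-m}.
\end{equation}

We recall the short verification. Assume Eq.~(\ref{eq:hier}) below order $j$. Put $B=\sum_{m<j}\lambda^mB_m$, with a formal parameter $\lambda$, and $Q_X=1-P_X$. Then $B^2-B=\lambda^jS_j+O(\lambda^{j+1})$. As this commutes with $B$, we get $[P_X,S_j]=0$. The derivation $i\lambda\partial-[H+X,\,\cdot\,]$ maps $B$ to $i\lambda^j\partial B_{j-1}$. Applying it to $B^2-B$ gives, at order $\lambda^j$,
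\begin{equation}
   [H+X,S_j]=iQ_X(\partial B_{j-1})Q_X-iP_X(\partial B_{j-1})P_X .
\end{equation}
So the block-diagonal part $Q_XS_jQ_X-P_XS_jP_X$ of $B_j$ yields the second relation in Eq.~(\ref{eq:hier}) and the diagonal blocks of the first. The integral in Eq.~(\ref{eq:rec}) is off-diagonal. Its commutator with $H+X$ is $i[P_X,[P_X,\partial B_{j-1}]]$, which is the off-diagonal part of $i\partial B_{j-1}$, as required.

Given $B_0$, the solution of Eq.~(\ref{eq:hier}) along a line is unique. Indeed, the second relation fixes the diagonal blocks of $B_j$, and the first fixes the off-diagonal blocks because of the gap. For self-adjoint arguments this has two consequences. First, $B_j$ depends only on $H+X$, $P_X$ and $V$, and not on the base point used to construct it. Second, $B_j$ and $\partial B_j$ do not change when $V$ is replaced by $V-\nu$ with real $\nu$.

\begin{lemma}
\label{lem:series}
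For $j\ge1$ and every bounded $V$,
\begin{equation}
\label{eq:Bj}
   \|B_j(0,V)\|\le\frac{j!}{4}\left(\frac{200\|V\|_M}{g}\right)^{j},\qquad
   \|\partial B_j(0,V)\|\le2\,(j+1)!\,\|V\|_M\left(\frac{200\|V\|_M}{g}\right)^{j}.
\end{equation}
\end{lemma}

\begin{proof}
We use Cauchy estimates on shrinking domains, as is usual for analytic adiabatic series \cite{nenciu,hj}. Put $d=\frac12-\|X\|_M$ and $\rho=\|V\|_M/(gd)$. Let $a_0=1$ and $a_j=100^jj!/4$ for $j\ge1$. We claim that $\|B_j(X,V)\|\le a_j\rho^j$, where for $j=0$ we mean the bound (\ref{eq:PX}) on $B_0-\frac12$.

Assume the claim below order $j$. In the disc $|\zeta|<d/(j\|V\|_M)$, replacing $X$ by $X+\zeta V$ reduces $d$ by at most $d/j$. Since $(1-1/j)^{1-j}\le e$ for $j\ge2$, Cauchy's estimate gives, for all $j\ge1$,
\begin{equation}
\label{eq:cauchy}
   \|\partial B_{j-1}(X,V)\|\le e\,j\,a_{j-1}\,g\,\rho^j .
\end{equation}
By Eq.~(\ref{eq:PX}), the maps $Y\mapsto[P_X,Y]$ and $Y\mapsto Y-P_XY-YP_X$ have norm at most $2$. Equations (\ref{eq:G}) and (\ref{eq:rec}) then give
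\begin{equation}
   \|B_j\|\le\Big(8e\,j\,a_{j-1}+2\sum_{m=1}^{j-1}a_ma_{j-m}\Big)\rho^j .
\end{equation}
For $j=1$ the coefficient is $8e<a_1$. For $j\ge2$ it is at most $(8e/100+1/2)a_j<a_j$, because $\sum_{m=1}^{j-1}m!(j-m)!\le j!$. This proves the claim. Setting $X=0$ in the claim and in Eq.~(\ref{eq:cauchy}) gives Eq.~(\ref{eq:Bj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:band}]
Put $\kappa=400v/(Tg^2)$. If $\kappa>1/4$, the theorem follows from $\delta\le1$ and $2v\le A$. Otherwise let $N=\lfloor1/(4\kappa)\rfloor\ge1$, so that
\begin{equation}
\label{eq:fact}
   j!\,\kappa^{j-1}\le(N\kappa)^{j-1}\le4^{1-j}\qquad(1\le j\le N).
\end{equation}
Let $b_j(s)$ be $B_j(0,H'(s))$, constructed at the base point $H(s)$, and put
\begin{equation}
   {\cal B}(s)=\sum_{j=0}^NT^{-j}b_j(s).
\end{equation}
Lemma \ref{lem:series} and Eq.~(\ref{eq:fact}) give $\|{\cal B}-P\|\le\kappa/3$.

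For $r$ near $s$, uniqueness gives $b_j(r)=B_j(H(r)-H(s),H'(r))$, with $B_j$ constructed at $H(s)$. So $b_j$ is continuously differentiable, and
\begin{equation}
   b_j'=\partial B_j(0,H')+f_j,\qquad f_j=\frac{d}{d\zeta}B_j(0,H'+\zeta H'')\Big|_{\zeta=0},
\end{equation}
with $f_0=0$. By Eq.~(\ref{eq:hier}), all the terms $\partial B_j$ except the last cancel in
\begin{equation}
\label{eq:heis}
   U(U^\dagger{\cal B}U)'U^\dagger={\cal B}'+iT[H,{\cal B}]=T^{-N}\partial B_N(0,H')+\sum_{j=1}^NT^{-j}f_j .
\end{equation}
For $|\zeta|\le v/\|H''\|$ we have $\|H'+\zeta H''\|_M\le4v/g$. Cauchy's estimate, Lemma \ref{lem:series} and Eq.~(\ref{eq:fact}) therefore give
\begin{equation}
   \sum_{j=1}^NT^{-j}\|f_j\|\le\frac{\|H''\|}{4v}\sum_{j=1}^Nj!\,(2\kappa)^j\le\frac{\kappa\|H''\|}{v}=\frac{400\|H''\|}{Tg^2}.
\end{equation}
In the remaining term we replace $H'$ by $H'-\nu$ and use Lemma \ref{lem:beta}. Since $200\beta/(Tg)\le\kappa$,
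\begin{equation}
   T^{-N}\|\partial B_N(0,H')\|\le\frac{400\beta^2}{Tg}\,(N+1)!\,\kappa^{N-1}\le\frac{1600\,\beta^2}{Tg}\,2^{-N}.
\end{equation}
Integrating Eq.~(\ref{eq:heis}), we find
\begin{equation}
   \delta(s)\le\frac{2\kappa}{3}+\frac{400A}{Tg^2}+\frac{1600}{Tg}\,2^{-N}\int_0^1\beta^2\,dr .
\end{equation}
Equation (\ref{eq:band}) now follows from $2v\le A$, from $N>Tg^2/(1600v)-1$, and from Eq.~(\ref{eq:beta}).
\end{proof}

We can now state the result (\ref{eq:main}) precisely. Consider all paths with $A\le2$ whose $n$th eigenvalue, counted from below with multiplicity, is simple and stays at distance at least $g$ from the rest of the spectrum. The normalization $A\le2$ admits every linear interpolation with $\|H(1)-H(0)\|\le1$. Let $\delta$ be the error (\ref{eq:delta}) for this eigenvalue. Define $T_n(g,\epsilon)$ as the infimum of the times $T_0$ such that $\max_s\delta(s)\le\epsilon$ for all these paths and all $T\ge T_0$.

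\begin{theorem}
\label{th:sharp}
There is an absolute constant $g_0>0$ such that, for all $n\ge1$, $0<g\le g_0$ and $0<\epsilon<1/4$,
\begin{equation}
   \frac{c}{g^2}\left[\frac1\epsilon+\ln\min\left(n,\frac1g\right)\right]\le T_n(g,\epsilon)\le
   \frac{C}{g^2}\left[\frac1\epsilon+\ln\min\left(n,\frac1g\right)\right].
\end{equation}
\end{theorem}

For the upper bound, we apply Theorem \ref{th:band} to the projections onto the lowest $n$ and the lowest $n-1$ levels, and add the two errors. Since $v\le1$, the bracket in Eq.~(\ref{eq:band}) is at most $2$ as soon as $Tg^2\ge C\ln\min(n,1/g)$. The error is then at most $C/(Tg^2)$. The lower bound is proved by the first two examples of the next section.

\section{\label{sec3}Examples}

\subsection{Sharpness of the bounds}

The term $1/\epsilon$ is already needed for two levels. Take
\begin{equation}
\label{eq:two}
   H(s)=s\,\sigma_z+\frac g2\,\sigma_x,\qquad g\le1,
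\end{equation}
and let $P$ project onto its ground state. As in Ref.~\cite{lych}, we compare the motion of the state with that of the eigenvector. Since $\|[H(s),P(0)]\|=s$, we have $\|UP(0)U^\dagger-P(0)\|\le Ts^2/2$. On the other hand,
\begin{equation}
   \|P(s)-P(0)\|=\sin\left(\frac12\arctan\frac{2s}{g}\right)\ge\frac{3s}{4g}\qquad(0\le s\le g/2),
\end{equation}
by concavity and $\sin(\pi/8)>3/8$. For $Tg^2\ge1$ we may take $s=1/(2Tg)$, and the triangle inequality gives $\delta(s)\ge1/(4Tg^2)$. Adding $n-1$ uncoupled levels at energy $-4$ turns the ground state into the $n$th level. Therefore
\begin{equation}
\label{eq:low1}
   T_n(g,\epsilon)\ge\frac{1}{4\epsilon g^2}\qquad(\epsilon<1/4).
\end{equation}

The logarithm comes from many successive avoided crossings. Cunningham \cite{cunn} suggested this mechanism for the ground state, where Theorem \ref{th:ground} rules it out. The reason is that the ground energy of a linear path is concave, so its slope cannot change by an amount of order one many times. An excited level can zigzag, and we now build one that does.

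On the basis $|0\rangle,\dots,|L\rangle$, consider the linear path $H(s)=D(s)+W$ with
\begin{equation}
\label{eq:ladder}
   D(s)=\sum_{j=0}^Le_j(s)|j\rangle\langle j|,\qquad e_j(s)=(-1)^j\left(s-\frac jL\right),\qquad W=g\sum_{j=1}^L\Lambda_j ,
\end{equation}
where $\Lambda_j=|j-1\rangle\langle j|+|j\rangle\langle j-1|$. We set $\Lambda_0=\Lambda_{L+1}=0$. This path has $\|H'\|=1$ and $A=2$.

\begin{lemma}
\label{lem:ladder}
There is $g_0>0$ such that, for $g\le g_0$ and $2\le L\le g^{-1/8}$, the path (\ref{eq:ladder}) has a simple eigenvalue with gap at least $g$ for which
\begin{equation}
   \delta(1)\ge\frac34\qquad\mbox{whenever}\qquad 0<T\le\frac{\ln L}{\pi g^2}.
\end{equation}
\end{lemma}

\begin{proof}
We justify, with error bounds, the familiar picture of independent crossings \cite{brund}. All constants implied by $O(\cdot)$ are absolute. Put
\begin{equation}
   \tau=Tg^2,\qquad\eta=(1+\tau)L\sqrt g,\qquad s_j=\frac{j-1/2}{L}.
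\end{equation}
Both $gL$ and $\eta$ tend to zero with $g$, uniformly in the allowed values of $L$ and $T$. We will use
\begin{equation}
\label{eq:det}
   e_j-e_{j-1}=2(-1)^j(s-s_j),\qquad|e_{j+2}-e_j|=2/L .
\end{equation}

{\it The gap.} On the interval $I_j=[(j-1)/L,j/L]$, define $H_j=H-g(\Lambda_{j-1}+\Lambda_{j+1})$. In $H_j$ the sites $j-1$ and $j$ form an isolated $2\times2$ block. By Eq.~(\ref{eq:det}), the two deleted links are detuned by at least $1/L$ on $I_j$. So there is an anti-Hermitian $Y$, supported on these links, with $[D,Y]=g(\Lambda_{j-1}+\Lambda_{j+1})$, $Y=O(gL)$ and $Y'=O(gL^2)$. Since $[Y,H]=O(g)$, Taylor's formula gives
\begin{equation}
\label{eq:sw}
   e^YHe^{-Y}=H_j+O(g^2L).
\end{equation}
By Weyl's inequality, the ordered eigenvalues of $H$ and $H_j$ differ by $O(g^2L)$.

On $I_j$ the numbers $(-1)^{j-1}e_k$ lie in $[0,1/L]$ for $k=j-1,j$, and outside $(-1/L,2/L)$ for all other $k$. So the two eigenvalues of the block are at distance at least $1/L-3g$ from the other eigenvalues of $H_j$, and at least $2g$ from each other. Follow the eigenvalue of $H$ that corresponds to the lower eigenvalue of the block for odd $j$, and to the upper one for even $j$. Its gap is at least $2g-O(g^2L)\ge g$. At each end of $I_j$ it is $O(g)$, while all the other eigenvalues have modulus at least $1/L-2g$. The pieces therefore join into a single level on $[0,1]$. Its projection satisfies
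\begin{equation}
\label{eq:ends}
   P(0)=|0\rangle\langle0|+O(gL),\qquad P(1)=|L\rangle\langle L|+O(gL).
\end{equation}

{\it Away from a crossing.} Let $\Pi_j=\sum_{k\ge j}|k\rangle\langle k|$ and $x=g/(e_j-e_{j-1})$. Then $[W,\Pi_j]+x[D,\Lambda_j]=0$. The commutator $[W,\Lambda_j]$ connects only sites at distance two. By Eq.~(\ref{eq:det}) there is thus a constant Hermitian matrix $\Omega=O(gL)$ with $[D,\Omega]=-[W,\Lambda_j]$. It follows that
\begin{equation}
   J=\Pi_j+x\Lambda_j+x\Omega\qquad\mbox{satisfies}\qquad[H,J]=x[W,\Omega]=O(g^2L|x|).
\end{equation}
For any normalized solution of the Schr\"odinger equation, $\langle J\rangle'=O(|x'|+\tau L|x|)$. On each of the intervals $[0,s_j-\sqrt g]$ and $[s_j+\sqrt g,1]$, the function $x$ is monotone and $|x|\le\sqrt g/2$. Hence $\langle\Pi_j\rangle$ varies by $O(\eta)$ on each of them.

{\it Across a crossing.} The window $|s-s_j|\le\sqrt g$ lies in $I_j$. By Eq.~(\ref{eq:sw}) and Duhamel's formula, the propagators of $H$ and $H_j$ across it differ by
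\begin{equation}
   O\big(gL+\sqrt g\,(Tg^2L+gL^2)\big)=O(\eta).
\end{equation}
Up to a constant, the block of $H_j$ is the Landau--Zener Hamiltonian $\frac12\alpha t\sigma_z+g\sigma_x$, with $t=T(s-s_j)$ and $|\alpha|=2/T$. For this Hamiltonian the probability of remaining on the same site from $t=-\infty$ to $t=+\infty$ is \cite{zener}
\begin{equation}
   p=e^{-2\pi g^2/|\alpha|}=e^{-\pi\tau}.
\end{equation}
Within the block, $\Pi_j+x\Lambda_j$ commutes with the Hamiltonian. So the site populations of the Landau--Zener problem vary by $O(\sqrt g)$ on each half-line outside the window, and its propagators there are diagonal up to $O(g^{1/4})$. The probability of passing from $j-1$ to $j$ within the window is therefore $1-p+O(g^{1/4})$.

{\it All the crossings.} Start from $|0\rangle$, and let $q_j$ be the value of $\langle\Pi_j\rangle$ at $s=1$. Thus $q_0=1$. At the beginning of the $j$th window we have $\langle\Pi_j\rangle=O(\eta)$ and $\langle\Pi_{j-1}\rangle=q_{j-1}+O(\eta)$. So site $j-1$ has population $q_{j-1}+O(\eta)$, and site $j$ has amplitude $O(\sqrt\eta)$. At the end of the window site $j$ has population $(1-p)q_{j-1}+O(\sqrt\eta)$, while $\langle\Pi_{j+1}\rangle$ is still $O(\eta)$. Hence
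\begin{equation}
   q_j=(1-p)\,q_{j-1}+O(\sqrt\eta).
\end{equation}
Our assumption on $T$ means $p\ge1/L$, so $q_L\le e^{-1}+O(L\sqrt\eta)$. Finally,
\begin{equation}
   L\sqrt\eta\le[1+\ln(1/g)]^{1/2}g^{1/16},
\end{equation}
which tends to zero with $g$. By Eq.~(\ref{eq:ends}), $\delta(1)^2=1-q_L+O(gL)$. Since $1-e^{-1}>9/16$, the lemma follows for small $g_0$.
\end{proof}

We can now finish the proof of Theorem \ref{th:sharp}. For $n\ge3$ take $L=\min(n-1,\lfloor g^{-1/8}\rfloor)$. The path (\ref{eq:ladder}) then has at most $n$ levels, so we can add uncoupled levels at energy $-4$ until the level of Lemma \ref{lem:ladder} is the $n$th. This gives
\begin{equation}
   T_n(g,\epsilon)\ge\frac{\ln L}{\pi g^2}\ge\frac{c}{g^2}\ln\min\left(n,\frac1g\right).
\end{equation}
Averaging this with Eq.~(\ref{eq:low1}) gives the lower bound. For $n\le2$, Eq.~(\ref{eq:low1}) alone is enough.

\subsection{Familiar models}

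We now compare condition (\ref{eq:cond}) with the secular terms computed in Ref.~\cite{frasca} for a spin in a rotating field,
\begin{equation}
   H=-\frac{\omega_0}{2}\left(\sigma_x\sin\theta\cos\omega t+\sigma_y\sin\theta\sin\omega t+\sigma_z\cos\theta\right),
\end{equation}
with $\omega_0>0$ and $0<\theta<\pi$. The gap is $g=\omega_0$, and
\begin{equation}
\label{eq:Vspin}
   {\cal V}(t)=\frac{|\omega|\sin\theta}{\omega_0}+\frac{\omega^2\sin\theta}{2\omega_0}\,t .
\end{equation}
The first term is the textbook parameter. The exact solution \cite{schw,tong} gives the transition amplitude
\begin{equation}
   \delta=\frac{|\omega|\sin\theta}{\overline\omega}\left|\sin\frac{\overline\omega t}{2}\right|,\qquad
   \overline\omega^2=(\omega_0+\omega\cos\theta)^2+\omega^2\sin^2\theta .
\end{equation}
At the resonance $\omega_0+\omega\cos\theta=0$, the first-order secular term has size $\frac12|\omega|t\sin\theta$. The second term of Eq.~(\ref{eq:Vspin}) equals this divided by $|\cos\theta|$. So for small $\theta$, where the textbook condition holds and is misleading, condition (\ref{eq:cond}) gives the correct time scale for the failure.

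Away from resonance, the first secular term appears at second order. It is a phase, of size $\omega^2t\sin^2\theta/(4|\omega_0+\omega\cos\theta|)$. At $\theta=\pi/2$ this is exactly half the second term of Eq.~(\ref{eq:Vspin}). Finally, at $t=\pi/\overline\omega$ the ratio $\delta/{\cal V}$ tends to $1$ as $\omega/\omega_0\to0$. The best possible constant in Theorem \ref{th:ground} therefore lies between $1$ and $10$.

Our last example is the path $H=H_0+f(s)(H_1-H_0)$ of adiabatic computation, with $f(0)=0$ and $f(1)=1$. For $f(s)=s$, Theorem \ref{th:ground} shows that the ground state is prepared with error at most $\epsilon$ whenever
\begin{equation}
   T\ge\frac{20\,\|H_1-H_0\|}{\epsilon\,g^2},
\end{equation}
with no assumption on the shape of the gap. Suppose instead that a continuously differentiable lower bound $\gamma(f)>0$ on the gap is known, and that we use the local schedule $f'\propto\gamma(f)^2$ of Roland and Cerf \cite{rola}. Taking $g(s)=\gamma(f(s))$ in Eq.~(\ref{eq:Ag}) bounds the error by
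\begin{equation}
   \frac{20\,\|H_1-H_0\|}{T}\left(1+2\int_0^1\left|\frac{d\ln\gamma}{df}\right|df\right)\int_0^1\frac{df}{\gamma^2}.
\end{equation}
So the customary estimate of the run time for this schedule is valid up to a factor set by the total variation of $\ln\gamma$.

\section{\label{sec4}Conclusions}

For the ground state, the whole remainder of the adiabatic series, secular terms included, is controlled by the total variation of $\dot H$ divided by the square of the gap. This establishes the inverse-square law for all twice continuously differentiable paths of bounded Hamiltonians, with no logarithmic correction. For the $n$th level an additional time of order $g^{-2}\ln\min(n,1/g)$ is sufficient, and it is necessary even for linear interpolations.

These conditions are sharp in the worst case. A particular Hamiltonian can be adiabatic at much shorter times, and smooth switching at the two ends can give a much smaller final error \cite{nenciu,an}. The best numerical constants remain to be found, as does a version of Theorem \ref{th:band} that follows the local value of the gap.

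\end{document}
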